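\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\QI}{$\mathbb{Q}$I}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The finite spreading groups, up to sixteen sporadic cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every \QI-group is spreading, and it is an open problem whether the converse holds. Bamberg, Freedman and Giudici reduced this problem to almost simple groups by ruling out spreading groups of diagonal type. We prove the converse for all finite permutation groups, apart from sixteen explicit cases with sporadic socle, which we leave open. Outside these cases, this classifies the spreading groups. One ingredient is a general bound: an intransitive subgroup of a spreading group of degree $n$ has index at least $2n/\log_2(3n)$.
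\end{abstract}

\maketitle

\section{Introduction}

The synchronisation hierarchy of Ara\'ujo, Cameron and Steinberg \cite{ACS} is the following chain of properties of a finite permutation group:
\[\text{2-transitive}\Rightarrow\mathbb{Q}\text{I}\Rightarrow\text{spreading}\Rightarrow\text{separating}\Rightarrow\text{synchronising}\Rightarrow\text{primitive}.\]
A transitive group is \emph{\QI} if its rational permutation module is the sum of the trivial module and an irreducible module. Spreading groups are defined in \S\ref{sec:back}. The \QI-groups were determined in \cite{Dixon,BGLPS}. Two problems in \cite[\S12]{ACS} ask whether every spreading group is \QI, and for a classification of the spreading groups.

A spreading group is affine, almost simple or of diagonal type, and the affine ones are \QI\ (see \cite{ACS} and \cite[\S1]{BL}). Bamberg, Freedman and Giudici \cite{BFG} proved that the diagonal type does not occur. Among almost simple groups, the actions of symmetric groups on subsets and various actions of classical groups on subspaces are known to be non-spreading \cite{ACS,BGLR}. These include the actions on the points of polar spaces, except for unitary groups of odd dimension; there, \cite{BGLR} treats dimension five in odd characteristic, subject to a conjecture. Bamberg and Lansdown settled small degrees by computer.

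\begin{theorem}[\cite{BL}]\label{thm:BL}
Every spreading group of degree at most $8191$ is \QI.
\end{theorem}

We extend the main theorem of \cite{BFG} from groups of diagonal type to all primitive groups that are not \QI, with finitely many possible exceptions.

\begin{theorem}\label{thm:main}
Let $G$ be a finite transitive permutation group of degree $n>1$. If $G$ is almost simple with socle $T$, assume that $(T,T_\omega)$ is not one of the sixteen pairs in Table~\ref{tab:open}. Then the following are equivalent.
\begin{enumerate}[label=\upshape(\roman*)]
\item $G$ is spreading.
\item $G$ is \QI.
\item $G$ is $2$-transitive, or $G$ is an affine \QI-group, or $G$ has socle $\PSL_2(q)$ and degree $q(q-1)/2$, with $q-1$ a Mersenne prime.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\centering
\caption{The cases left open, in \textsc{Atlas} notation.}\label{tab:open}
\begin{tabular}{ll}
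\hline
$T$ & $T_\omega$\\ \hline
$\mathrm{J}_3$ & $\PSL_2(19)$,\ \ $2^4{:}(3\times A_5)$,\ \ $\PSL_2(17)$,\ \ $(3\times A_6){:}2$,\ \ $3^{2+1+2}{:}8$\\
$\mathrm{O'N}$ & $\PSL_3(7){:}2$\\
$\mathrm{HN}$ & $A_{12}$,\ \ $2.\mathrm{HS}.2$\\
$\mathrm{Ly}$ & $G_2(5)$,\ \ $3.\mathrm{McL}{:}2$\\
$\mathrm{Th}$ & ${}^3D_4(2){:}3$,\ \ $2^5.\PSL_5(2)$\\
$\mathrm{J}_4$ & $2^{11}{:}\mathrm{M}_{24}$\\
$\mathrm{Fi}_{24}'$ & $\mathrm{Fi}_{23}$\\
$\mathbb{B}$ & $2.{}^2E_6(2){:}2$\\
$\mathbb{M}$ & $2.\mathbb{B}$\\ \hline
\end{tabular}
\end{table}

The groups in Table~\ref{tab:open} are not \QI, and we have not been able to decide whether they are spreading. Our proof uses the classification of finite simple groups and Theorem~\ref{thm:BL}, but no new machine computation. For the alternating and sporadic groups, the main tool is the following bound, which is independent of the classification.

\begin{theorem}\label{thm:index}
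Let $G$ be a spreading group of degree $n$, and let $K$ be an intransitive subgroup of index $d$ with an orbit of length $k$. Then $2n\le d\log_2(5k)$. In particular,
\begin{equation}\label{eq:index}
d\ge 2n/\log_2(3n).
\end{equation}
\end{theorem}

For groups of Lie type, we use the building to reduce to parabolic actions in \S\ref{sec:nonpar}, and we treat these in \S\ref{sec:par}. The remaining socles are considered in \S\ref{sec:rest}.

\section{Background}\label{sec:back}

Throughout, $G$ is transitive on a set $\Omega$ of size $n$. We regard multisets as functions $\Omega\to\mathbb{Z}_{\ge0}$. For a function $v$ on $\Omega$ and $X\subseteq\Omega$, put $v(X):=\sum_{x\in X}v(x)$. The characteristic function of $X$ is $\one_X$.

\begin{defn}[\cite{ACS}]
A set or multiset is \emph{trivial} if it is constant or supported on one point. The group $G$ is \emph{non-spreading} if there are a nontrivial set $X$ and a nontrivial multiset $J$ such that $J(\Omega)$ divides $n$ and $J(X^g)$ is independent of $g\in G$. If there are none, $G$ is \emph{spreading}.
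\end{defn}

Call a function $v:\Omega\to\mathbb{Z}$ \emph{small} if $v\ne0$ and all its values are at least $-1$.

\begin{lemma}\label{lem:small}
Let $\varnothing\ne X\subsetneq\Omega$. Each of the following implies that $G$ is non-spreading.
\begin{enumerate}[label=\upshape(\roman*)]
\item Some small function $v$ satisfies $v(X^g)=0$ for all $g\in G$.
\item Some function $f\ne0$, whose nonzero values are $\ell$-th roots of unity for a prime $\ell$, satisfies $f(X^g)=0$ for all $g\in G$.
\item There are non-constant multisets $J_i$, with each $J_i(X^g)$ independent of $g\in G$, such that $1$ is a non-negative integer combination of the means $J_i(\Omega)/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), averaging over $G$ gives $v(\Omega)=0$. So $J:=1+v$ is a non-constant multiset of size $n$ with $J(X^g)=|X|$. By transitivity, neither $X$ nor $J$ is supported on one point. In (ii), the sum of the $\ell-1$ Galois conjugates of $f$ is small. In (iii), some sum $J$ of the $J_i$, with repetition, has mean $1$. If $J$ is constant, replace one summand by a different $G$-image of it. Then $J-1$ satisfies (i).
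\end{proof}

The next lemma is a form of the AB-Lemma of \cite[Theorem 2.2]{BGLR}.

\begin{lemma}\label{lem:AB}
Let $A,K\le G$ with $K$ intransitive, and let $\psi$ be a linear character of $A$ of prime order. If $\psi$ is trivial on some point stabiliser $A_\omega$, and nontrivial on $A\cap K^g$ for all $g\in G$, then $G$ is non-spreading.
\end{lemma}

\begin{proof}
Put $f(\omega^a):=\psi(a)$ for $a\in A$, and $f:=0$ outside $\omega^A$. If $X$ is a $K$-orbit, then $f(X^g)=\psi(a)f(X^g)$ for all $a\in A\cap K^g$. Hence Lemma~\ref{lem:small}(ii) applies.
\end{proof}

Theorem~\ref{thm:index} follows from the information-theoretic bound for coin weighing, which goes back to Erd\H{o}s and R\'enyi \cite{ER}.

\begin{proof}[Proof of Theorem~\ref{thm:index}]
If $k=1$, then $d\ge n$ and the claim is clear. Let $k\ge2$, and let $X$ be the given orbit, which has at most $d$ images under $G$. A subset $S$ of $\Omega$ is determined by the numbers $|S\cap X^g|$, since otherwise some $\one_S-\one_{S'}$ satisfies Lemma~\ref{lem:small}(i). Choose $S$ uniformly at random. Each $|S\cap X^g|$ is integer-valued with variance $k/4$, so its entropy is at most $\frac12\log_2\bigl(2\pi e(\frac k4+\frac1{12})\bigr)\le\frac12\log_2(5k)$; see \cite{CT}. Since $S$ has entropy $n$, subadditivity gives the first bound. A shortest orbit has $k\le n/2$, which gives \eqref{eq:index}.
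\end{proof}

Note that the right-hand side of \eqref{eq:index} increases with $n$.

\section{Reduction to parabolic actions}\label{sec:nonpar}

In this section, $G$ is an almost simple spreading group of degree $n\ge8192$. Its socle $T$ is of Lie type in characteristic $p$, and is not the Tits group. As $|T|\ge n$, it is also not $\Sp_4(2)'$, $G_2(2)'$ or ${}^2G_2(3)'$. Put $H:=T_\omega$, so that $G_\omega=N_G(H)$ by primitivity. We identify the chambers of the building of $T$ with the Borel subgroups. The \emph{rank} of a parabolic subgroup is the rank of its residue, and $T$ itself counts as parabolic. See \cite{Carter} for the standard theory.

\begin{proposition}\label{prop:flag}
If a Borel subgroup $B$ of $T$ is transitive on $\Omega$, then $T=\PSL_2(q)$ and $n=q(q-1)/2$, with $q-1$ a Mersenne prime.
\end{proposition}

\begin{proof}
Here $H$ is chamber-transitive and $n\le|B|$. We apply Seitz's theorem \cite{Seitz} and the list of factorisations in \cite{LPS}. Either $T=\PSL_2(q)$ with $q\not\equiv1\pmod4$ and $H$ is dihedral of index $q(q-1)/2$, or $T$ is among $\PSL_2(q)$ with $q\le59$, $\PSU_3(3)$, $\PSU_3(5)$, $\PSL_4(2)$, $\mathrm{PSp}_4(3)$ and $\PSU_4(3)$. In the latter cases $|B|<8192$.

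Suppose that $q$ is even and that $q-1$ has a proper prime divisor $\ell$. Let $U:=O_2(B)$ and $A=K:=U{:}C_\ell\le B$, and let $\psi$ have kernel $U$. As $|B_\omega|=2$, the group $K$ is intransitive and $A_\omega\le U$. Any two Borel subgroups share a torus, so $\ell$ divides every $|A\cap K^g|$. This contradicts Lemma~\ref{lem:AB}.

Now suppose that $q\equiv3\pmod4$. Identify $\Omega$ with the set of pairs $\pm F$, where $F=ax^2+bxy+cy^2$ and $b^2-4ac=-1$. The orbits of the Sylow $p$-subgroups of $T$ are the sets $\{\pm F\mid F(x,y)=e\}$, with $(x,y)\ne(0,0)$ and $e\ne0$ fixed, and $G$ permutes these sets. Let $\eta$ be the quadratic character of $\F_q$. The sequence $1,2,\dots,p-1$ begins with a square and ends with a non-square, so $\eta(b_0^2+1)=-1$ for some $b_0\ne0$. Put $v(\pm F):=\eta(ab)$ if $b=\pm b_0$, and $v(\pm F):=0$ otherwise. On the support of $v$ we have $\eta(ac)=-1$. If $xy\ne0$, the involution $(a,b,c)\mapsto(cy^2/x^2,b,ax^2/y^2)$ therefore preserves $F(x,y)$ and negates $v$. If $xy=0$, the same is true of $(a,b,c)\mapsto(a,-b,c)$. So $v$ sums to zero on all the above sets, contrary to Lemma~\ref{lem:small}.
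\end{proof}

\emph{For the rest of this section, assume that the Borel subgroups of $T$ are intransitive.} The next lemma develops the comparison, made in \cite{BFG}, between the orbits of a Borel subgroup and those of its unipotent radical.

\begin{lemma}\label{lem:supp}
Let $P$ be a parabolic subgroup, $Q:=O_p(P)$, and $Q\le M\le P$. Suppose that $M$ is transitive on the Borel subgroups contained in $P$. Then $P=M(H\cap P)$. Consequently:
\begin{enumerate}[label=\upshape(\roman*)]
\item $H$ contains a Hall $p'$-subgroup of every Borel subgroup;
\item if $M/Q$ is a $p'$-group, then $(H\cap P)Q$ contains a Borel subgroup.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $Y:=\omega^M\ne\omega^P$. Choose $g\in P$ with $Y^g\ne Y$, and let $v:=\one_Y-\one_{Y^g}$. For any Borel subgroup $B$ of $T$, the group $B_1:=(B\cap P)Q$ is a Borel subgroup contained in $P$, so $P=MB_1=M^gB_1$. Hence the $B_1$-averages of $\one_Y$ and $\one_{Y^g}$ both equal the $P$-average of $\one_Y$. As $v$ is $Q$-invariant, its average over $B\cap P$ is zero, and so $v$ sums to zero on each $B$-orbit. This contradicts Lemma~\ref{lem:small}.

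Taking $P$ to be a Borel subgroup and $M=Q$ gives (i). In (ii), the group $(H\cap P)Q$ contains a Sylow $p$-subgroup of $T$, and by (i) it contains its normaliser.
\end{proof}

For a parabolic subgroup $P$ with $Q=O_p(P)$, write $R_P:=(H\cap P)Q$. For each Borel subgroup $B\le P$,
\begin{equation}\label{eq:order}
|H\cap B|=|H\cap Q|\cdot|(R_P\cap B):Q|.
\end{equation}

\begin{lemma}\label{lem:local}
Suppose that $T$ is not $\Sp_{2m}(2)$, $F_4(2)$ or $G_2(3)$. If $P$ has rank one or two, then $R_P$ is parabolic.
\end{lemma}

\begin{proof}
Put $R:=R_P$, and use bars for the action on the residue of $P$. The kernel of this action is an extension of $Q$ by a $p'$-group, and lies in $R$ by Lemma~\ref{lem:supp}(i).

\emph{Rank one.} If $\bar P$ is soluble, then it has a regular normal $p'$-subgroup. If it has socle $\PSL_2(r)$, with $r$ even, $r\equiv3\pmod4$ or $r=5$, then it has the transitive $p'$-subgroup $C_{r+1}$, $D_{r+1}$ or $A_4$, respectively. In these cases Lemma~\ref{lem:supp}(ii) applies.

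Otherwise, the socle is $\PSL_2(r)$ with $9\le r\equiv1\pmod4$, $\PSU_3(r)$ with $r\ge3$, or a simple Suzuki or Ree group. Call the two-point stabilisers of $\bar P$ \emph{tori}. Each is cyclic and fixes exactly two points, and by Lemma~\ref{lem:supp}(i),
\begin{equation}\label{eq:tori}
\text{every point is fixed by a torus contained in }\bar R.
\end{equation}
If $\bar R$ fixes a point $x$, then it contains all $\bar P_{xy}$, and these generate $\bar P_x$. So suppose that $\bar R$ is proper and fixes no point. By the lists of maximal subgroups \cite[Ch.~8]{BHR}, such an overgroup of a torus lies in one of the following:
\begin{itemize}
\item the stabiliser of a pair of points, or of a block of the Hermitian or Ree unital;
\item $S_4<\PSL_2(9)$, $4^2{:}S_3<\PSU_3(3)$ or $\mathrm{M}_{10}<\PSU_3(5)$.
\end{itemize}
In the first case, the tori in $\bar R$ fix only points of that pair or block. In the second, there are at most $3$, $6$ and $45$ tori for $10$, $28$ and $126$ points, respectively. Both contradict \eqref{eq:tori}.

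\emph{Rank two.} Choose a Borel subgroup $B\le P$ with $|H\cap B|$ maximal. Write $B=US$, with $U=O_p(B)$ and $S\le H$ a $p'$-group. Let $P_1,P_2$ be the rank one parabolic subgroups between $B$ and $P$. The rank one case and \eqref{eq:order} give $B\le R_{P_i}$. Thus $H\cap U$ maps onto each of the simple root groups $U_i\cong U/O_p(P_i)$.

The group $U/Q$ is generated by $U_1$ and $U_2$ unless the residue has type $B_2(2)$, $G_2(2)$, $G_2(3)$ or ${}^2F_4(2)$ \cite{AVM}, and these types are excluded. Its Frattini quotient is therefore $V_1\oplus V_2$, where $V_i:=U_i/\Phi(U_i)$ is an irreducible $\F_pS$-module. If $V_1\not\cong V_2$, then $H\cap U$ maps onto $V_1\oplus V_2$, so $B\le R$. Assume that $V_1\cong V_2$.

Suppose that the two nodes are not adjacent. If one of the two rank one groups were insoluble, then its torus would act nontrivially on one $V_i$ and trivially on the other. So both are soluble, $\bar P$ has a regular $p'$-subgroup, and Lemma~\ref{lem:supp}(ii) applies.

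Suppose that they are adjacent, and let $r:=|V_1|=|V_2|$. Then $S$ induces a subgroup of $\F_r^*\times\F_r^*$ of order at most $r-1$. The index of this subgroup is at most the order of the outer diagonal automorphism group of the rank two group. This leaves the types $B_2(3)$, $A_2(2)$ and $A_2(4)$, with $\bar P=\PSL_3(4)$ in the last case. For $B_2(3)$, the centre of the long simple root $\mathrm{SL}_2(3)$ centralises one $V_i$ and inverts the other, a contradiction. For $A_2(2)$, apply Lemma~\ref{lem:supp}(ii) with $\bar M=7{:}3$.

Finally, let $\bar R<\bar P=\PSL_3(4)$. The non-parabolic maximal subgroups $A_6$, $\PSL_3(2)$ and $3^2{:}Q_8$ have self-normalising Sylow $2$-subgroups, so each meets some Borel subgroup in a $2$-group. By Lemma~\ref{lem:supp}(i), $\bar R$ lies in a parabolic subgroup $2^4{:}A_5$. By the rank one case, it either lies in a Borel subgroup or maps onto $A_5$. In the former case, Lemma~\ref{lem:supp}(i) applied to the opposite Borel subgroups shows that $\bar R$ contains all subgroups of order $3$ in that Borel subgroup, and these generate it. In the latter, $\bar R$ is $2^4{:}A_5$ or $A_5$. But $H\cap U$ has an element that is nontrivial in both $U_1$ and $U_2$, and its image in $\bar R$ has order $4$. So $\bar R\ne A_5$.
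\end{proof}

\begin{proposition}\label{prop:global}
If $T$ is not $\Sp_{2m}(2)$, $F_4(2)$ or $G_2(3)$, then $H$ is parabolic.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}, we may assume that $T$ has rank at least three. For a chamber $c$, let $h(c):=|H_c|$. Let $\rho$ be a residue of rank one or two, with stabiliser $P$. Then $R_P$ is the stabiliser of a residue $\rho^*\subseteq\rho$. By \eqref{eq:order}, $h$ is constant on $\rho^*$, and increases strictly along a minimal gallery from any chamber of $\rho$ to $\rho^*$.

Let $t_1<\dots<t_s$ be the values of $h$, and $C_j:=\{c\mid h(c)\ge t_j\}$. By the above, $\rho\cap C_j$ is connected or empty. We show by induction that $C_j$ is connected. This is clear for $j=1$. Assume it for some $j<s$, and let $D$ be a component of $C_{j+1}$. Let $D'$ consist of the chambers in $C_j\setminus C_{j+1}$ with a neighbour in $D$. Suppose that $c\in D'$ is adjacent to $c'\in C_j$. Some residue $\rho$ of rank two contains $c$, $c'$ and a chamber of $D$, and then $\rho^*\subseteq\rho\cap C_{j+1}\subseteq D$. So either $c'\in D$, or $h(c')=t_j$ and $c'$ has a neighbour in $\rho\cap C_{j+1}$, whence $c'\in D'$. It follows that $D\cup D'=C_j$, and so $D=C_{j+1}$.

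Thus $C:=C_s$ is connected. If a residue $\rho$ of rank one or two meets $C$, then $\rho\cap C=\rho^*$. Hence a panel with two chambers in $C$ lies in $C$, and the set of types of the panels through $c\in C$ that lie in $C$ is the same for adjacent chambers $c$. Therefore $C$ is a residue.

If $C$ is the whole building, then the stabiliser in $H$ of each panel is transitive on that panel. So $H$ is chamber-transitive, contrary to our assumption. Otherwise, $G_\omega$ normalises the proper parabolic subgroup stabilising $C$. By primitivity, that subgroup is $H$.
\end{proof}

\begin{proposition}\label{prop:two}
If $T$ is $\Sp_{2m}(2)$, $F_4(2)$ or $G_2(3)$, then $H$ is parabolic or $G$ is $2$-transitive.
\end{proposition}

\begin{proof}
Assume that $H$ is not parabolic. All primitive groups with socle $G_2(3)$ or $\Sp_6(2)$ have degree below $8192$ \cite{ATLAS}. For the other groups, Lemma~\ref{lem:supp} with $M/Q=C_3$ shows that
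\begin{equation}\label{eq:even}
|R_P:O_2(P)|\text{ is even for each parabolic subgroup $P$ of rank one.}
\end{equation}

Let $T=F_4(2)$. By \cite{NW}, either $H\cong\Sp_8(2)$ or $n\ge3168256$. A parabolic subgroup of index $69615$ in $T$ is intransitive, since $13\cdot17$ does not divide $|H|$. So \eqref{eq:index}, with $d\le139230$, forces $H\cong\Sp_8(2)$. We may take $H$ to be a subsystem subgroup. It omits some simple root; let $P$ be the corresponding parabolic subgroup of rank one. Then $H\cap P$ is a standard parabolic subgroup of $H$ containing no negative root subgroup of $H$. Hence $H\cap P\le O_2(P)$, contrary to \eqref{eq:even}.

Now let $G=T=\Sp(V)$ with $\dim V=2m\ge8$. Suppose first that $H$ is transitive on $V\setminus\{0\}$. Then $H=\Sp_{2m/b}(2^b).b$ with $b$ prime \cite{LPS}. If $b$ is odd, the stabiliser in $H$ of a one-dimensional $\F_{2^b}$-subspace $W$ induces a group of odd order on $W$. Taking a maximal isotropic flag through $W$ and deleting its $1$-space contradicts \eqref{eq:even}. If $b=2$, let $W$ be a totally isotropic two-dimensional $\F_4$-subspace. Take $P$ with $P/Q=\mathrm{GL}(W)\cong A_8$, and let $M/Q$ be the flag-transitive subgroup $A_7$. Then $R_P/Q$ lies in $\mathrm{\Gamma L}_2(4)$, which is the normaliser in $A_8$ of the group generated by a $3$-cycle. This is intransitive on eight letters, contrary to Lemma~\ref{lem:supp}.

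So the stabiliser $K$ of a nonzero vector is intransitive on $\Omega$. For a totally isotropic $2$-space $\langle x,y\rangle$, the transvections $t_x,t_y,t_{x+y}$ generate a group $A\cong2^3$, and every vector is fixed by one of them. Apply Lemma~\ref{lem:AB} to the character taking all three to $-1$. We find that
\begin{equation}\label{eq:four}
H\text{ contains }t_x,\ t_y,\ t_{x+y}\text{ or their product }z:w\mapsto w+(w,x)y+(w,y)x.
\end{equation}
The elements $z$ generate $T$, so $H$ contains a transvection.

Suppose that $H$ preserves a decomposition $V=V_1\perp\dots\perp V_k$ with $k\ge2$. If all summands have dimension two, then $H$ lies properly in an orthogonal group, contrary to maximality. So let $\dim V_1\ge4$. Take hyperbolic pairs $e_i,f_i\in V_i$, and put $x=e_1+e_2$ and $y=f_1+f_2$. Each element in \eqref{eq:four} fixes a nonzero vector of $V_1$ without fixing $V_1$, a contradiction.

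In particular, $H$ is irreducible. The centres of its transvections span $V$, and they are connected under non-orthogonality, since the components give a decomposition as above. So these transvections generate an irreducible group. By McLaughlin's theorem \cite{McL} and maximality, $H$ is $\mathrm{O}^\pm_{2m}(2)$ or $S_{2m+2}$. In the first case $G$ is $2$-transitive. In the second, $V$ consists of the even subsets of $\{1,\dots,2m+2\}$ modulo complementation. For $x=\{1,2,3,4\}$ and $y=\{1,2,5,6\}$, no element in \eqref{eq:four} preserves the set of $2$-subsets, a contradiction.
\end{proof}

\section{Parabolic actions}\label{sec:par}

In this section, $G$ is primitive and almost simple, its socle $T$ is of Lie type with rank at least two, and $T_\omega$ is parabolic. We show that $G$ is non-spreading unless it acts on the points or hyperplanes of a projective space. Several of the classical cases are in \cite{ACS,BGLR}, but our arguments cover them at no extra cost. Put $[j]:=(q^j-1)/(q-1)$.

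Let $W$ be the Weyl group of the building. A vector $\lambda\ne0$ in its reflection representation determines a parabolic subgroup $P_\lambda$, which contains the root groups $U_\beta$ with $(\beta,\lambda)\ge0$. For a set $I$ of simple roots, call $\lambda$ \emph{$I$-regular} if some $W$-image of $\lambda$ is orthogonal to no root in the span of $I$. The next lemma uses the degenerate Gelfand--Graev characters.

\begin{lemma}\label{lem:GG}
Suppose that $T_\omega=P_\lambda$ with $\lambda$ $I$-regular. Suppose also that, for some dominant $\mu\ne0$, no image of $\mu$ under the group of diagram symmetries induced by $G$ is $I$-regular. Then $G$ is non-spreading.
\end{lemma}

\begin{proof}
Let $U$ be the standard Sylow $p$-subgroup. Choose a character $\psi$ of $U$ of order $p$ that is nontrivial on a positive root group $U_\beta$ exactly when $\beta\in I$. Every $T$-conjugate of $P_\nu$ is $U$-conjugate to some $P_{w\nu}$, and $\psi$ is trivial on $U\cap P_{w\nu}$ if and only if $(\alpha,w\nu)<0$ for all $\alpha\in I$. Such a $w$ exists if and only if $\nu$ is $I$-regular. Now apply Lemma~\ref{lem:AB} with $A=U$ and $K=P_\mu$.
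\end{proof}

We label simple roots $\alpha_i$ and fundamental weights $\varpi_i$ as in Bourbaki.

\begin{proposition}\label{prop:most}
If $G$ is spreading and not $2$-transitive, then $\Omega$ is one of the following: the set of points of a polar space with $W$ of type $B_r$, $r\ge3$; the set of points or of lines of a generalised quadrangle, hexagon or octagon; $E_6(q)/P_{\varpi_1}$, up to duality; or $E_8(q)/P_{\varpi_8}$.
\end{proposition}

\begin{proof}
We have $T_\omega=P_\lambda$, where $\lambda$ is the sum of the fundamental weights in one $G$-orbit of nodes. If $W$ has rank two and $P_\lambda$ is a Borel subgroup, apply Lemma~\ref{lem:GG} with $I=\{\alpha_1,\alpha_2\}$ and $\mu=\varpi_1$.

Let $W$ have type $A_r$, $D_r$, $E_6$ or $E_7$, and suppose that $\lambda$ is not minuscule. A positive root $\gamma$ of least height with $(\lambda,\gamma)\ge2$ is a sum of positive roots $\alpha,\beta$ with $(\lambda,\alpha)=(\lambda,\beta)=1$. So $\lambda$ is $I$-regular for some $I$ of type $A_2$. A minuscule weight has inner products $0,\pm1$ with roots, so it is not $I$-regular, and Lemma~\ref{lem:GG} applies. That lemma also applies in each of the following cases.
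\[
\begin{array}{llll}
\hline
W&\lambda&I&\mu\\ \hline
A_r&\varpi_k,\ 1<k<r&e_1-e_2,\ e_3-e_4&\varpi_1\\
B_r,\ r\ge3&\varpi_k,\ k\ge2&e_1-e_2,\ e_r&\varpi_1\\
D_r,\ r\ge4&\varpi_1&e_{r-1}\pm e_r&\varpi_r\\
D_r,\ r\ge5&\varpi_{r-1},\ \varpi_r&e_1-e_2,\ e_3-e_4&\varpi_1\\
E_7&\varpi_7&\alpha_2,\alpha_5,\alpha_7&\varpi_1\\
F_4&\varpi_1&\alpha_1,\alpha_2&\varpi_4\\
F_4&\varpi_4&\alpha_3,\alpha_4&\varpi_1\\
F_4&\varpi_2,\ \varpi_3,\ \varpi_1+\varpi_4,\ \varpi_2+\varpi_3&\alpha_2,\alpha_3&\varpi_1\\ \hline
\end{array}
\]
The classical rows are immediate in the usual coordinates, and triality covers the other minuscule weights of $D_4$. For $E_7$, the vector $\frac12(\alpha_2+\alpha_5+\alpha_7)$ is a weight of norm $3/2$, hence a $W$-image of $\varpi_7$. Its inner product with any root is an integer, so each root is orthogonal to a member of $I$. For $F_4$, a short root pairs with each long coroot to give $0$ or $\pm1$. This gives the first $F_4$ row, and the second is dual to it. In the last row, a vector is $I$-regular exactly when some $W$-image has two nonzero coordinates of different absolute values. No root has this property, whereas the four listed weights are $(2,1,1,0)$, $\frac12(3,1,1,1)$, $(2,1,0,0)$ and $\frac12(7,3,3,1)$.

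Finally, let $T=E_8(q)$ and $\lambda\ne\varpi_8$. Then $n>q^{78}$, while $N_G(P_{\varpi_8})$ is intransitive of index less than $3q^{57}$. This contradicts \eqref{eq:index}.
\end{proof}

\begin{proposition}\label{prop:polar}
The actions on polar spaces and generalised quadrangles in Proposition~\ref{prop:most} are non-spreading.
\end{proposition}

\begin{proof}
Call a nonzero $\{0,\pm1\}$-valued function on points \emph{null} if it sums to zero on every maximal singular subspace. By Lemma~\ref{lem:small}, it suffices to find a null function.

In $\mathsf{Q}(4,q)$ and $\mathsf{H}(3,q^2)$, take the difference of two ovoids. In $\mathsf{W}(3,q)$, take $\one_L-\one_{L^\perp}$ for a hyperbolic line $L$. Next consider $\mathsf{Q}^-(5,q)$. For $q$ odd, some set contains half of the points of each line \cite{CP}; assign $1$ to this set and $-1$ to its complement. For even $q>2$, some subset of $\mathsf{Q}^-(5,q)\setminus\mathsf{Q}(4,q)$ contains $q/2$ points of each line not in $\mathsf{Q}(4,q)$ \cite{PW}; assign $1$ to it, $0$ to $\mathsf{Q}(4,q)$, and $-1$ to the other points. For $q=2$, the points are the $27$ lines of a cubic surface, and we assign $\pm1$ to the two halves of a double-six. Dualising gives a function on the lines of $\mathsf{H}(3,q^2)\subset\mathsf{H}(4,q^2)$, whose extension by zero is null for the dual of $\mathsf{H}(4,q^2)$.

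For $\mathsf{H}(4,q^2)$ itself, write the Hermitian space $(V,h)$ as $L\perp Y$, with $L$ a hyperbolic plane. Over $\F_q$, the quadratic form $h(u,u)$ makes $Y$ an elliptic $6$-space. Let $v_0$ be a null function for this quadric, viewed as a function on vectors that vanishes at $0$ and at non-singular vectors. Choose a totally singular two-dimensional $\F_q$-subspace $Z$ of $L$ that spans $L$ over $\F_{q^2}$. Put $f(z+y):=v_0(y)$ for $z\in Z$ and $y\in Y$, and $f:=0$ outside $Z\oplus Y$. (This is the isotropic lift familiar from Weil representations.) For isotropic $u$, define
\[v(\langle u\rangle):=\sum_{a\in\F_{q^2}^*/\F_q^*}f(au).\]
If $u\notin Y$, then at most one term is nonzero. If $u\in Y$, then this is the sum of $v_0$ over a line, which is zero. So $v$ is $\{0,\pm1\}$-valued and nonzero. A line $M$ of $\mathsf{H}(4,q^2)$ is a totally singular $4$-space over $\F_q$, and $Z\oplus Y$ is the $\F_q$-perpendicular space of $Z$. Hence $M\cap(Z\oplus Y)$ projects onto a totally singular $2$-space of $Y$. Thus $f(M)=0$, and $v$ is null.

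In rank $r\ge3$, take a totally singular subspace $Z$ of dimension $r-2$. Pull back a null function from the quadrangle $Z^\perp/Z$ to the points of $Z^\perp\setminus Z$, and extend by zero. For each maximal singular subspace $M$, the space $M\cap Z^\perp$ maps onto a line of the quadrangle, so the result is null.
\end{proof}

\begin{proposition}\label{prop:polygon}
The actions on the points and on the lines of generalised hexagons and octagons are non-spreading.
\end{proposition}

\begin{proof}
For $T=G_2(q)$, ${}^3D_4(q)$ or ${}^2F_4(q)$, take the polygon of order $(q,t)$ with $t=q$, $q^3$ or $q^2$, respectively. In the hexagons, the points are the long root subgroups. There is a subpolygon of order $(q,1)$, arising from a subgroup $\mathrm{SL}_3(q)$ or $\Sp_4(q)$; see \cite{VM}. Its lines form two classes, with one line of each class through each of its points. Assigning $\pm1$ to these classes gives a function that sums to zero on the lines through any point. This settles the actions on lines.

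Now let $\Omega$ be the set of points, and $\cA$ the adjacency operator of the collinearity graph. Fix opposite points $x,y$. The group $Q:=O_p(T_x)$ fixes all lines through $x$, and is regular on the points opposite $x$.

\emph{Hexagons.} Let $\mathrm{Tr}$ be the trace from $\F_t$ to $\F_q$. Put $(a^\sharp,N(a)):=(a^2,a^3)$ if $t=q$, and $(a^{q+q^2},a^{1+q+q^2})$ if $t=q^3$. The commutator relations identify the quotient of $Q$ by the root subgroup $x$ with $\F_q\oplus\F_t\oplus\F_t\oplus\F_q$, as follows. The stabilisers of the $t+1$ lines through $y$ map to the $\F_q$-spans of $(1,a,a^\sharp,N(a))$, for $a\in\F_t$, and of $(0,0,0,1)$, for $a=\infty$. The stabiliser of the point of such a line nearest to $x$ maps onto the corresponding tangent space, which is $\F_q\oplus\F_t\oplus0\oplus0$ for $a=0$. A linear form on the quotient amounts to a function
\[F(a)=c_0+\mathrm{Tr}(c_1a)+\mathrm{Tr}(c_2a^\sharp)+c_3N(a),\qquad F(\infty)=c_3.\]

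Suppose that $F$ has exactly $\nu$ zeros, and that the form vanishes on no tangent space. Compose it with a nontrivial additive character to obtain a character $\psi$ of $Q$. Let $f(y^u):=\psi(u)$ for $u\in Q$, and $f:=0$ elsewhere. On points opposite $x$, we have $\cA f=(q\nu-t-1)f$. On points at distance two from $x$, the function $\cA f$ vanishes, because $\psi$ is nontrivial on their stabilisers. So $f$ is an eigenfunction with eigenvalue $q\nu-t-1$.

If $t=q$, take $F$ to be $a$ times an irreducible quadratic. Then $\nu=1$ and $(\cA+1)f=0$. So $f$ sums to zero on every ball of radius one, and Lemma~\ref{lem:small}(ii) applies.

If $t=q^3$, extend $N$ to the norm from $\F_{q^6}$ to $\F_{q^2}$, choose $\zeta\in\F_{q^2}\setminus\F_q$, and take $F(a):=N(a-\zeta)+N(a-\zeta^q)$. The map $a\mapsto u:=(a-\zeta)/(a-\zeta^q)$ is a bijection from $\F_t\cup\{\infty\}$ to the $(q^3+1)$-th roots of unity, and $F(a)=0$ exactly when $N(u)=-1$. Hence $\nu=q^2-q+1$. At a finite zero, the differential of $F$ is
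\[b\mapsto\mathrm{Tr}\bigl(b\,N(a-\zeta)\bigl((a-\zeta)^{-1}-(a-\zeta^q)^{-1}\bigr)\bigr),\]
which is nonzero. If $\infty$ is a zero, then $q$ is even and $c_2=\zeta+\zeta^q\ne0$. Thus $f$ is an eigenfunction with eigenvalue $-q^2+q-1$. Let $X$ be the point set of any subhexagon of order $(q,q)$, such as that of $G_2(q)$. Each point outside $X$ is collinear with at most one point of $X$, and hence with exactly one, by counting. So $\cA\one_X=(q^2+q-1)\one_X+1$. As $f(\Omega)=0$, this gives $f(X)=0$, and Lemma~\ref{lem:small}(ii) applies.

\emph{Octagons.} Let $x,x_1,x_2,x_3,y,x_3',x_2',x_1'$ be the points of an apartment in cyclic order, and write $Q=U_1\cdots U_7$ as a product of root groups. The stabilisers in $Q$ of $x_3$, of the line $x_2x_3$ and of $x_2$ are $U_1U_2$, $U_1U_2U_3$ and $U_1U_2U_3U_4$. The same holds for the primed points, with $U_{8-i}$ in place of $U_i$.

The group $Q$ lies in the unipotent radical of the parabolic subgroup of the algebraic group $F_4$ with Levi roots $\alpha_2,\alpha_3$. Here $U_4$ arises from the $B_2$-subsystem orthogonal to $\alpha_2$ and $\alpha_3$. The simple root $\alpha_1+\alpha_2+\alpha_3$ of this subsystem has level one in the radical, so its coordinate is a homomorphism. This yields a character $\psi:Q\to\{\pm1\}$ that is nontrivial on $U_4$ and trivial on every other $U_i$.

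Put $f(x_3^u):=\psi(u)$ for $u\in Q$, and $f:=0$ elsewhere. Define $f'$ similarly from $x_3'$. The only neighbour of $y^u$ in $x_3^Q$ is $x_3^u$, so $(\cA f)(y^u)=\psi(u)=(\cA f')(y^u)$. The neighbours of $x_3$ at distance three from $x$ are its $q-1$ other images under $U_3$. So $\cA f=(q-1)f$ at distance three. At distance two, $\cA f$ vanishes, since $\psi$ is nontrivial on $U_4$. The same holds for $f'$. Hence the small function $v:=f-f'$ satisfies $\cA v=(q-1)v$. For a line $L$, let $X$ be the set of points on lines meeting $L$. Then $\one_X=(\cA-(q-1))\one_L$, so $v(X)=0$, and Lemma~\ref{lem:small} applies.
\end{proof}

\begin{proposition}\label{prop:E6}
The action on $E_6(q)/P_{\varpi_1}$ is non-spreading.
\end{proposition}

\begin{proof}
We use the following facts about this geometry; see \cite[\S4.9]{BVM}. There are $n=[9](q^8+q^4+1)$ points, each on $(q^3+1)[8]$ lines. The subgroup $F_4(q)$ has an orbit $X$ of size $n[8]/[9]$ that contains one or all of the points of each line. If $\Pi$ is a singular subspace of projective dimension $5$, then each point outside $\Pi$ is collinear with $1$ or $[4]$ points of $\Pi$.

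Let $J_x$ take the value $q^3+1$ at $x$, the value $1$ at the neighbours of $x$, and $0$ elsewhere. Then $J_x(\Omega)=(q^3+1)[9]$, so the average of $J_x(X)$ over all $x$ is $(q^3+1)[8]$. This is also its value at each $x\notin X$. As $J_x(X)$ is constant for $x\in X$, it is constant for all $x$. The function
\[J:=\frac1{q[3]}\Bigl(\sum_{x\in\Pi}J_x-1\Bigr)\]
takes the values $q^2+1$, $1$ and $0$, and has mean $1/(q^4-q^2+1)$. So Lemma~\ref{lem:small}(iii) applies.
\end{proof}

\begin{proposition}\label{prop:E8}
The action on $E_8(q)/P_{\varpi_8}$ is non-spreading.
\end{proposition}

\begin{proof}
Here $\Omega$ is the long root geometry, and $n<3q^{57}$. For a point $x$, the orbits $\Omega_0,\dots,\Omega_4$ of $T_x$ correspond to the inner products $2,1,0,-1,-2$ between roots. Thus $\Omega_1$ consists of the points collinear with $x$, and $\Omega_4$ of the $q^{57}$ points opposite $x$. Put
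\[N:=(1+q^5)(1+q^9)[14],\qquad e:=[9](1+q^4+q^8),\qquad m:=(1+q^5)[6].\]
Let $p_{ij}$ be the number of neighbours in $\Omega_j$ of a point $y\in\Omega_i$. The $N$ lines through $y$ fall into $T_{xy}$-orbits of lengths $1$, $qe$, $q^{10}e$, $q^{27}$ if $i\in\{1,3\}$, and of lengths $m$, $N-m-q^{17}m$, $q^{17}m$ if $i=2$. Reading off their positions in the root system (cf.~\cite{BC}), we find that the nonzero $p_{ij}$ with $i\ne j$ are
\begin{gather*}
p_{01}=qN;\qquad p_{10}=1,\quad p_{12}=q^{11}e,\quad p_{13}=q^{28};\qquad p_{21}=m,\quad p_{23}=q^{18}m;\\
p_{31}=1,\quad p_{32}=qe,\quad p_{34}=q^{28};\qquad p_{43}=N.
\end{gather*}

\emph{An eigenspace.} Let $J_x$ take the value $c_i$ on $\Omega_i$, where
\[(c_0,\dots,c_4):=\bigl((1+q^5)(1+q^9),\ 1+q^5+q^9,\ 1+q^5,\ 1,\ 0\bigr).\]
With $\kappa:=[14](q^{15}+1)$, substitution gives $\sum_jp_{ij}(c_j-c_i)+\kappa c_i=N$ for each $i$. So $J_x$ has mean $\delta:=N/\kappa=c_0/(q^{15}+1)$, and $J_x-\delta$ lies in the eigenspace $E$ of the collinearity graph with eigenvalue $qN-\kappa$.

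Suppose that a $T_x$-invariant member of $E$ has values $u_0,\dots,u_4$, with $u_0=0$. Then $u_1=0$. The equation at $\Omega_1$ makes $u_3$ a negative multiple of $u_2$. Since $\kappa<q^{18}m$, the equation at $\Omega_2$ makes it a positive multiple. So $u_2=u_3=0$, and then $u_4=0$. The $T_x$-invariant part of $E$ is therefore spanned by $\phi:=(J_x-\delta)/(c_0-\delta)$, which is the spherical function of $E$. As $\phi=-q^{-15}$ on $\Omega_4$,
\[\dim E=n\Big/\sum_y\phi(y)^2\le n/q^{27}<3q^{30}.\]

\emph{A set orthogonal to $E$.} We have $|\Omega_1|=qN$ and $|\Omega_2|=q^{12}Ne/m$, whence
\[\phi(\Omega_1)=[14](qc_1-1),\qquad\phi(\Omega_2)=q^6(q^9-1)[14](1+q^4+q^8),\qquad\phi(\Omega_4)=-q^{42}.\]
For $Y:=\Omega_0\cup\Omega_1\cup\Omega_2$, this gives $\phi(Y)=q^{19}a$, where $a:=q^9+(1+q^4)[14]<q^{23}$. Thus the $T_x$-invariant function $\one_Y+aq^{-23}\one_{\Omega_4}$ is orthogonal to $\phi$, and hence to $E$. We now replace its fractional part by a set.

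The group $Q:=O_p(T_x)$ is regular on $\Omega_4$, and has an elementary abelian quotient of order $q^{56}$. Let $\Sigma$ be the set of nontrivial characters of this quotient that occur in $E\otimes\mathbb{C}$. It is closed under Galois conjugation, and $|\Sigma|<3q^{30}$. If $D$ is a group of characters with $D\cap\Sigma=\varnothing$ and $|D|<q^{23}$, then $|D\cup D\Sigma|<3q^{53}<q^{56}$. Adjoining a character outside $D\cup D\Sigma$ gives a group of order $p|D|$ that is still disjoint from $\Sigma$. So we can find such a $D$ of order $q^{23}$.

The common kernel of the characters in $D$ has $q^{23}$ orbits on $\Omega_4$. Let $Z$ be the union of any $a$ of them. Then $\one_Z-aq^{-23}\one_{\Omega_4}$ is a sum of $Q$-eigenfunctions for nontrivial characters in $D$, so it is orthogonal to $E$. Hence $\one_X\perp E$ for the proper subset $X:=Y\cup Z$.

\emph{The multisets.} For $j\in\{4,5\}$, choose a singular subspace $\Pi$ of projective dimension $j$, and put
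\[J^{(j)}:=q^{-j}\Bigl(\sum_{z\in\Pi}J_z-[j]\Bigr).\]
The points of $\Pi$ that are not opposite a given point form a hyperplane of $\Pi$ or all of $\Pi$, so there are $[j]$ or $[j]+q^j$ of them. Also, $c_0,\dots,c_3$ are positive and congruent to $1$ modulo $q^5$. Therefore $J^{(j)}$ is a multiset. It is a constant plus a member of $E$, so $J^{(j)}(X^g)$ is independent of $g$. Its mean is $q^{-j}([j+1]\delta-[j])=b_j/\Phi$, where
\[b_4=(q+1)[3],\qquad b_5=(q+1)^2+[3],\qquad\Phi=q^8+q^7-q^5-q^4-q^3+q+1.\]
These means lie strictly between $0$ and $1$, so neither multiset is constant. The integers $b_4$ and $b_5$ are coprime, and $(b_4-1)(b_5-1)\le\Phi$ for all $q\ge2$; for $q=2$ this reads $300\le331$. So $\Phi$ is a non-negative integer combination of $b_4$ and $b_5$, and Lemma~\ref{lem:small}(iii) applies.
\end{proof}

\section{Alternating groups, sporadic groups and the main theorem}\label{sec:rest}

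\begin{proposition}\label{prop:alt}
No almost simple group of degree $n\ge8192$ with socle $A_c$ is spreading.
\end{proposition}

\begin{proof}
Let $G$ be a counterexample, so that $c\ge8$. If $G_\omega$ is intransitive on the $c$ letters, then $\Omega$ consists of the $k$-subsets, with $2\le k\le c-2$, or is the natural domain. In the latter case $G$ is $2$-transitive; here and in the statement, we exclude this natural action. In the former, $G$ is non-spreading by \cite{ACS}.

If $G_\omega$ is not $k$-homogeneous, then the stabiliser of a $k$-subset is intransitive on $\Omega$, and \eqref{eq:index} gives
\begin{equation}\label{eq:alt}
\binom ck\ge2n/\log_2(3n)>1123.
\end{equation}
If $G_\omega$ is imprimitive, with $b$ blocks of size $a$, take $k=2$. Then $c\ge48$ and $n\ge(b!)^{a-1}\ge2^{c/2-1}$, contrary to \eqref{eq:alt}.

So $G_\omega$ is primitive, and we use the list of multiply homogeneous groups \cite{DM}. If $c\le12$, then by \eqref{eq:alt}, $G_\omega$ is $k$-homogeneous for all $k$. This forces $c=9$ and $n\le720$. If $c\in\{13,14\}$, then $k=4$ contradicts \eqref{eq:alt}. If $c\ge15$, take $k=6$. Since $|G_\omega|<3^c$ by \cite{Mar}, we have $n>c!/(2\cdot3^c)$, which again contradicts \eqref{eq:alt}.
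\end{proof}

\begin{proposition}\label{prop:spor}
Let $G$ be an almost simple spreading group of degree $n\ge8192$, whose socle $T$ is sporadic or the Tits group. Then $(T,T_\omega)$ appears in Table~\ref{tab:open}.
\end{proposition}

\begin{proof}
We use the maximal subgroups given in \cite{ATLAS,WilsonMax}. The groups $\mathrm{M}_{11}$, $\mathrm{M}_{12}$, $\mathrm{M}_{22}$ and $\mathrm{J}_1$ give no degree as large as $8192$. For $\mathrm{M}_{23}$, $\mathrm{M}_{24}$, $\mathrm{HS}$ and ${}^2F_4(2)'$, take $K<G$ of index $506$, $1288$, $1100$ and $1755$, respectively. For the other groups, let $K$ be the normaliser in $G$ of a proper subgroup of $T$ of least index, except in the following cases, where we take $K$ of the indicated index $d$.
\[
\begin{array}{c|ccccc}
T&\mathrm{He}&\mathrm{Ru}&\mathrm{Suz}&\mathrm{Fi}_{22}&\mathrm{Co}_1\\ \hline
n&244800,\ 652800&11980800&232960&3592512&688564800\\
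d&8330&188500&22880&61776&1545600
\end{array}
\]
Apart from Table~\ref{tab:open} and the cases (a)--(d) below, $K$ is intransitive (see \cite[Table 6]{LPS}) and its index violates \eqref{eq:index}.

(a) In the following five cases, $K$ is intransitive and has an orbit of length at most $k$, and $2n>d\log_2(5k)$. This contradicts Theorem~\ref{thm:index}.
\[
\begin{array}{c|ccccc}
T&{}^2F_4(2)'&\mathrm{J}_3&\mathrm{O'N}&\mathrm{J}_3&\mathrm{Th}\\ \hline
n&12480&43605&2624832&26163&976841775\\
d&1755&6156&\le245520&6156&143127000\\
k&320&255&197568&68&819
\end{array}
\]
The first three values of $k$ come from Sylow's theorem, for the primes $2$, $2$ and $19$. In the last two cases, $\Omega$ is the unique class of involutions of $T$, and $k$ is the size of a class of involutions of $K\cap T$, which is $\PSL_2(16){:}2$ or ${}^3D_4(2){:}3$.

(b) \emph{$\mathrm{He}$ of degree $8330$, and $\mathrm{Fi}_{22}$ of degree $14080$.} Suppose that $K_1,K_2\le T$ are intransitive, and that the permutation characters on $\Omega$, $T/K_1$ and $T/K_2$ have no nontrivial constituent common to all three. If $Y$ is a $K_2$-orbit and $t\in T$ moves $Y$, then $\one_Y-\one_{Y^t}$ sums to zero on the orbits of all $T$-conjugates of $K_1$. For $\mathrm{He}$, use the factorisation with $K_1=\Sp_4(4){:}2$ and $K_2=7^2{:}\mathrm{SL}_2(7)$ \cite{LPS}; the class of $K_1$ is $G$-invariant. For $\mathrm{Fi}_{22}$, we have $G=T$, and we use $2.\PSU_6(2)$ and $\mathrm{P}\Omega_8^+(2){:}S_3$. The three characters are then $1+429+13650$, $1+429+3080$ and $1+3080+13650+45045$. In both cases, Lemma~\ref{lem:small} gives a contradiction.

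(c) \emph{$\mathrm{Co}_1$ of degree $98280$ or $1545600$, and $\mathrm{Suz}$ of degree $32760$.} We work in the Leech lattice, with minimal norm $4$, and apply Lemma~\ref{lem:small}(iii).

In degree $98280$, the points are the pairs $\pm x$ of minimal vectors. Let $X$ be an orthogonal frame of $24$ such pairs, and $J(\pm x):=(x,a)^2$ for a lattice vector $a$ of norm $6$. Then $J(X^g)=24=|X|$, so $J$ has mean $1$.

In degree $32760$, the points are the minimal vectors modulo $\langle-\sigma\rangle$, where $\sigma$ is a fixed-point-free isometry of order $3$. For a lattice vector $a$, the function $J_a(x):=\frac12\sum_{i=0}^2(\sigma^ix,a)^2$ is integral, as the three inner products sum to zero. Let $X$ be an orbit of the intransitive subgroup $3^5{:}\mathrm{M}_{11}$. The preimage of this group in $6.\mathrm{Suz}$ is irreducible on $\mathbb{R}^{24}$, so the quadratic form $a\mapsto J_a(X)$ is a multiple of the norm. Taking traces gives $J_a(X)=|X|(a,a)/4$. So a vector $a$ of norm $4$ gives a suitable multiset of mean $1$.

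In degree $1545600$, the points are the pairs $\pm\theta$, where $\theta=\sigma-\sigma^{-1}=2\sigma+1$ and $\sigma$ ranges over the isometries just described. Each $\theta$ is skew, with $\theta^2=-3$. Let $X$ be an orbit of the intransitive subgroup $2^{11}{:}\mathrm{M}_{24}$, which is irreducible on $\Lambda^2\mathbb{R}^{24}$. As before,
\[\sum_{\pm\theta\in X}(\theta a,b)^2=\tfrac3{23}|X|\bigl((a,a)(b,b)-(a,b)^2\bigr).\]
Moreover, $(\theta a,b)\equiv(a,b)\pmod2$. Minimal vectors with $(a,b)=0$ give the multiset $(\theta a,b)^2/4$, of mean $12/23$. Those with $(a,b)=1$ give the multiset $((\theta a,b)^2-1)/2$, of mean $11/23$. These means sum to $1$.

(d) \emph{$\mathrm{Fi}_{23}$ of degree $31671$ or $137632$.} For the facts used here, see \cite[\S5.7]{Wilson} and \cite{BVM}. In degree $31671$, the points are the transpositions, and each commutes with $3510$ others. Let $J_x$ take the value $9$ at $x$, the value $1$ at these $3510$ points, and $0$ elsewhere. It has mean $1/9$. The subgroup $\mathrm{P}\Omega_8^+(3){:}S_3$ has two orbits. One of them, $X$, has size $3240$, and each of its members commutes with $351$ others in $X$. So $J_x(X)=360=|X|/9$ for $x\in X$, and hence for all $x$, by averaging. Lemma~\ref{lem:small}(iii) applies.

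In degree $137632$, let $E\cong2^{11}$ be generated by a base of $23$ commuting transpositions, so that $N_T(E)=E.\mathrm{M}_{23}$. The characters of $E$ correspond to the even words of the Golay code. The centraliser in $E$ of a transposition either contains a heptad of the base, or is $\langle b\rangle$ for a base element $b$. For each $b$, the transpositions of the latter kind form one $E$-orbit. Also, any two base elements generate the stabiliser in $E$ of a point of $\Omega$. (In $\mathrm{Fi}_{24}$, these points come from the transpositions of duad type.)

Let $\chi$ be the character of a dodecad, and let $\Delta$ consist of the $11$ base elements in its kernel. Then $\Delta$ contains no heptad. The stabiliser of $\chi$ is $E.\mathrm{M}_{11}$, whose quotient by $\ker\chi$ is $2\times\mathrm{M}_{11}$. Let $A$ be the preimage of $2\times D_{10}$, and let $\psi$ be the product of $\chi$ and the sign character of $D_{10}$. The orbits of $D_{10}$ on $\Delta$ have lengths $1,5,5$. So some pair in $\Delta$ has trivial stabiliser in $D_{10}$, and $\psi$ is trivial on the stabiliser in $A$ of a corresponding point of $\Omega$.

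On the other hand, let $x$ be a transposition such that $\chi$ is trivial on $C_E(x)$. Then $C_E(x)=\langle b\rangle$ with $b\in\Delta$. The image in $2\times\mathrm{M}_{11}$ of the centraliser of $x$ in $E.\mathrm{M}_{11}$ projects onto the stabiliser $\mathrm{M}_{10}$ of $b$, and so contains $1\times A_6$. Some involution of $D_{10}$ fixes $b$, and all involutions of $\mathrm{M}_{10}$ lie in $A_6$. Thus $\psi$ is nontrivial on $C_A(x)$ for every transposition $x$. This contradicts Lemma~\ref{lem:AB}, with $K=2.\mathrm{Fi}_{22}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The equivalence of (ii) and (iii) is the classification of \QI-groups \cite{Dixon,BGLPS}, and (ii) implies (i) by \cite{ACS}. Let $G$ be spreading. By \cite{ACS,BFG} and Theorem~\ref{thm:BL}, we may assume that $G$ is almost simple, not $2$-transitive, and of degree at least $8192$. By Propositions~\ref{prop:alt} and~\ref{prop:spor}, its socle $T$ is of Lie type, and is not the Tits group.

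Suppose that the Borel subgroups of $T$ are intransitive. Then $T_\omega$ is parabolic by Propositions~\ref{prop:global} and~\ref{prop:two}. As $G$ is not $2$-transitive, $T$ has rank at least two, and Propositions~\ref{prop:most}--\ref{prop:E8} give a contradiction. So the Borel subgroups are transitive, and (iii) follows from Proposition~\ref{prop:flag}.
\end{proof}

\end{document}
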